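\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Ass}{Assumption}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ph}{\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\gm}{\gamma}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\diam}{diam}

\title{A maximum principle in three variables and the monotonicity
of time-dependent transportation costs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By means of a maximum principle on the epigraph of the Riemannian
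distance, a short proof is given of the theorem of Kuwada and Sturm
on the monotonicity of a time-dependent transportation cost under
the curvature-dimension condition. The same argument gives their
coupling of diffusion processes. It applies to every complete
manifold, with a $C^1$ drift and with a finite or infinite dimension
bound. It needs no approximation of the processes, no analysis of
the cut locus and no regularity of the cost function.
\end{abstract}

\noindent\textbf{Keywords:}
transportation cost, coupling, maximum principle,
curvature-dimension condition

\smallskip
\noindent\textbf{Mathematics Subject Classification (2020):}
58J65, 58J35, 49Q22, 60J60

\section{Introduction}

A lower bound on the Ricci curvature limits how fast two heat
distributions can move apart. This can be expressed through couplings
of Brownian motions, through estimates for the heat semigroup, or
through optimal transport (see \cite{RS}). Kuwada and Sturm \cite{KS}
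found the transport inequality that corresponds to the coupling by
reflection. This note gives a short proof of their result in its full
generality.

For probability measures $\mu,\nu$ on $M$, let $\Pi(\mu,\nu)$ be the
set of their couplings. For a Borel function $c\ge0$ on $M\times M$,
put
\[
\cT_c(\mu,\nu):=\inf_{\pi\in\Pi(\mu,\nu)}\int c\,d\pi .
\]
In nonnegative curvature the result takes the following form.

\begin{Thm}[Kuwada--Sturm]\label{th:flat}
Let $M$ be a complete Riemannian manifold with $\Ric\ge0$ and distance
$d$. Put $\ph_0:=1_{(0,\infty)}$ and
$\ph_t(a):=\operatorname{erf}(a/(4\sqrt t))$ for $t>0$.
If $\mu^{(1)}_s$ and $\mu^{(2)}_s$ are heat distributions on $M$, then
$\cT_{\ph_{t-s}(d)}(\mu^{(1)}_s,\mu^{(2)}_s)$ is nonincreasing in
$s\in[0,t]$.
\end{Thm}

\noindent
The general statements are Theorems~\ref{th:main} and \ref{th:main2}.
In them $\ph_t(a)$ is the probability that a one-dimensional diffusion
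$\rho$ started at $a$ stays positive up to time $t$.

Two methods for such estimates are known. The first constructs the
coupling by reflection, which is due to Lindvall and Rogers \cite{LR}
in $\R^m$ and to Kendall \cite{Ken} and Cranston \cite{Cr} on
manifolds. Its stochastic differential equation is singular on the cut
locus. One therefore either modifies the equation there and passes to a
limit (see \cite[Section~2.3]{W}), or approximates by geodesic random
walks \cite{vR,Ku}. The proof in \cite{KS} uses random walks, with a
discrete comparison theorem and an invariance principle. It also uses a
maximal diameter theorem, continuity and concavity of $\ph_t$ (obtained
from a skew-product representation of $\rho$), a measurable selection
of optimal plans, and a separate limiting argument at $s=t$.

The second method is the two-point maximum principle. Andrews and
Clutterbuck \cite{AC} used it to obtain sharp moduli of continuity on
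compact manifolds; see \cite{AN} for weighted manifolds. Natile,
Peletier and Savar\'e \cite{NPS} combined a doubling of variables with
the Kantorovich duality in $\R^m$, and Huang \cite{H} did so on compact
manifolds. Huang's paper is the closest to this one. It admits smooth
time-dependent costs, and it covers Theorem~\ref{th:main2} when $M$ is
compact, $Z=0$, $N=\infty$ and $s_2<t$. In this method the cost serves
as a barrier. It must be a regular, nondecreasing supersolution on the
whole range of $d$, and the maximum must be attained. Noncompact
manifolds, points at the maximal distance and the discontinuous cost
$\ph_0$ each call for a further argument, as does the construction of a
coupling of processes.

Our simplification is to make the distance a third independent
variable, which evolves as $\rho$. We consider the closed set
\[
C=\{(x_1,x_2,a)\;|\;d(x_1,x_2)\le a\}
\]
and show that the supremum over $C$ of $f_1(x_1)+f_2(x_2)+f_3(a)$ does
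not increase when each $f_i$ evolves by its own semigroup. The three
functions are arbitrary, so each can be cut off separately. This one
step disposes of the noncompactness of $M$, the growth of the drift and
the maximal distance. By the Hahn--Banach theorem, the three processes
can then be coupled so as to stay in $C$. The cost function enters only
in the last lines, through its monotonicity and the Markov property.

Several ingredients are borrowed. The variations of geodesics in
Lemmas~\ref{lem:index} and \ref{lem:max} are the usual ones for the
coupling by reflection; they appear in \cite[Lemma~3.4]{KS} and in
\cite{AC}, and we follow \cite{AC} in using lengths of curves to avoid
the cut locus. Lemma~\ref{lem:HB} is a version of Strassen's theorem
\cite[Theorem~7]{Str} with three marginals (cf.\ \cite{Kel}). Such
theorems were applied to Markov processes preserving an order or a
closed relation in \cite{KKO,Le}, and Sturm \cite{Stu} built couplings
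of Brownian motions from transport estimates. Domination of the
distance by $\rho$ is itself a familiar property of the
Kendall--Cranston coupling; our contribution is the proof.

Section~\ref{sec:frame} fixes the setting, lists the standard facts
that we quote, and states the theorems. Section~\ref{sec:pf} proves the
maximum principle and deduces the coupling. Section~\ref{sec:mono}
derives the monotonicity.

\section{Framework and the main result}\label{sec:frame}

The setting is that of \cite{KS}. Thus $(M,g)$ is a complete connected
Riemannian manifold of dimension $m\ge2$ with distance $d$, and
$\cL=\Delta+Z$ for a $C^1$ vector field $Z$. We write
$(\nabla Z)^\flat$ for the symmetric part of $\nabla Z$, and $\cP(E)$
for the Borel probability measures on a space $E$.

\begin{Ass}\label{ass:CD}
The constants $K\in\R$ and $N\in[m,\infty]$ satisfy
\[
\Ric-(\nabla Z)^\flat-\frac{1}{N-m}Z\otimes Z\ge Kg .
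\]
If $N=m$, we require $Z\equiv0$. If $N=m$ or $N=\infty$, the term
containing $Z\otimes Z$ is omitted.
\end{Ass}

This assumption is in force from now on. Put
$\bar R:=\pi\sqrt{(N-1)/K}$ if $K>0$ and $N<\infty$, and
$\bar R:=\infty$ otherwise. Let $I$ be the closure of $[0,\bar R)$ in
$\R$. The distance $d$ takes its values in $I$
(see Remark~\ref{rem:Myers}). For $N<\infty$, let $c$ be the solution of
$(N-1)c''=-Kc$ with $c(0)=1$ and $c'(0)=0$. For $|a|<\bar R$, put
\[
\Psi(a):=
\begin{cases}
2(N-1)\,c'(a/2)/c(a/2) & (N<\infty),\\
-Ka & (N=\infty).
\end{cases}
\]
The comparison process and the cost function are given, for $a\in I$
and $t\ge0$, by
\begin{gather*}
d\rho(t)=2\sqrt2\,d\beta(t)+\Psi(\rho(t))\,dt,\qquad\rho(0)=a,\\
\ph_t(a):=\P_a\Big[\inf_{0\le s\le t}\rho(s)>0\Big],
\end{gather*}
where $\beta$ is a standard Brownian motion. A finite $\bar R$ is an
entrance boundary, and the law of the process started there is the
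limit of its laws as $a\uparrow\bar R$.

We treat three processes on an equal footing. For $i=1,2$, let $X_i$ be
the diffusion on $E_i:=M$ generated by $\cL_i:=\cL$. Let $X_3$ be
$\rho$ stopped on hitting $0$. Its state space is $E_3:=I$, and we put
\[
\cL_3u:=4u''+\Psi u'\quad\text{on }(0,\bar R),\qquad \cL_3u(0):=0 .
\]
Let $P^{(i)}_t$ be the semigroup of $X_i$. We quote two standard facts,
each of which concerns one process at a time.

\begin{itemize}
\item[(A)]
Each $X_i$ is a continuous strong Markov process with infinite
lifetime, and $P^{(i)}_t$ preserves $C_b(E_i)$. If $X_3$ starts in
$[0,\bar R)$, it stays there. See \cite[Section~2.1]{W} for $i=1,2$ and
\cite[Chapter~23]{Kal} for $i=3$.
\item[(B)]
Let $D$ be a relatively compact open subset of $M$ with smooth,
possibly empty, boundary ($i=1,2$), or let $D=(0,b)$ with $b<\bar R$
($i=3$). Let $\sigma$ be the exit time from $D$ and $f\in C(\bar D)$.
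Then $u(t,x):=\E_x[f(X_i(t\wedge\sigma))]$ is continuous on
$[0,\infty)\times\bar D$ and is a $C^{1,2}$ solution of
$\partial_tu=\cL_iu$ on $(0,\infty)\times D$. This is the classical
solvability of the Dirichlet problem with H\"older coefficients
\cite[Chapter~3]{F}, together with It\^o's formula.
\end{itemize}

\begin{Rem}\label{rem:cost}
We need only two properties of the cost function. First,
$\ph_t=P^{(3)}_t1_{(0,\infty)}$, and hence
$P^{(3)}_s\ph_t=\ph_{t+s}$ for $s,t\ge0$. Second, $\ph_t$ is
nondecreasing. This follows from the strong Markov property, because a
path starting at $a'>a$ must visit $a$ on its way to $0$.
\end{Rem}

As in \cite{KS}, a coupling of $\cL$-diffusions is a process on
$M\times M$ each of whose components has the law of an $\cL$-diffusion.
The two main theorems of \cite{KS} are the following.

\begin{Thm}[{\cite[Theorem~2.2]{KS}}]\label{th:main}
Under Assumption~\ref{ass:CD}, every $(x_1,x_2)\in M\times M$ is the
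starting point of a coupling $\mathbf X=(X_1,X_2)$ of $\cL$-diffusions
such that
\[
\E\big[\ph_t(d(\mathbf X(s)))\big]\le\ph_{t+s}(d(x_1,x_2))
\qquad\text{for all }s,t\ge0 .
\]
\end{Thm}

\begin{Thm}[{\cite[Theorem~2.3]{KS}}]\label{th:main2}
Let $\mu^{(i)}_s$ be the law at time $s$ of the $\cL$-diffusion with
initial law $\mu^{(i)}\in\cP(M)$, $i=1,2$. Under
Assumption~\ref{ass:CD}, whenever $0\le s_1\le s_2\le t$,
\[
\cT_{\ph_{t-s_2}(d)}(\mu^{(1)}_{s_2},\mu^{(2)}_{s_2})
\le
\cT_{\ph_{t-s_1}(d)}(\mu^{(1)}_{s_1},\mu^{(2)}_{s_1}).
\]
\end{Thm}

Since $\E[\ph_0(d(\mathbf X(s)))]=\P[X_1(s)\ne X_2(s)]$, the case $t=0$
of Theorem~\ref{th:main} gives the total variation bound of \cite{KS}.

\begin{Cor}
For $x_1,x_2\in M$, $s\ge0$ and every Borel set $A\subset M$,
\[
\big|P^{(1)}_s1_A(x_1)-P^{(1)}_s1_A(x_2)\big|\le\ph_s(d(x_1,x_2)).
\]
\end{Cor}

\begin{Rem}
Our coupling comes from an existence argument. We do not claim that it
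is Markovian or that it is the Kendall--Cranston coupling. Neither
property is part of Theorem~\ref{th:main}.
\end{Rem}

\section{Proof of Theorem~\ref{th:main}}\label{sec:pf}

Let
\[
C:=\{(x_1,x_2,x_3)\in M\times M\times I\;|\;d(x_1,x_2)\le x_3\}.
\]
Sums over $i$ always run over $i=1,2,3$. The proof rests on the
following estimate.

\begin{Prop}\label{prop:max}
For $f_i\in C_b(E_i)$ and $T>0$,
\[
\sup_{x\in C}\sum_iP^{(i)}_Tf_i(x_i)\le\sup_{x\in C}\sum_if_i(x_i).
\]
\end{Prop}

Two lemmas prepare for it. For a unit-speed geodesic
$\gm:[-a/2,a/2]\to M$ and a smooth function $h$ on $[-a/2,a/2]$, put
\[
\Lambda(h):=\Big[h^2\langle Z,\dot\gm\rangle\Big]_{-a/2}^{a/2}
+\int_{-a/2}^{a/2}\big((m-1)h'^2-h^2\Ric(\dot\gm,\dot\gm)\big)\,ds .
\]
For $0<a<\bar R$, let $h_a(s):=c(s)/c(a/2)$ if $N<\infty$ and
$h_a:=1$ if $N=\infty$. In both cases $h_a(\pm a/2)=1$.

\begin{Lem}\label{lem:index}
If $0<a<\bar R$, then $\Lambda(h_a)\le\Psi(a)$.
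\end{Lem}

\begin{proof}
The function $z:=\langle Z,\dot\gm\rangle$ has derivative
$(\nabla Z)^\flat(\dot\gm,\dot\gm)$. Hence
\[
\Lambda(h)=\int_{-a/2}^{a/2}\Big((m-1)h'^2+2hh'z
-h^2\big(\Ric-(\nabla Z)^\flat\big)(\dot\gm,\dot\gm)\Big)\,ds .
\]
For $N=\infty$ this gives $\Lambda(1)\le-Ka$. For $m<N<\infty$ we have
$2hh'z\le(N-m)h'^2+h^2z^2/(N-m)$, and for $N=m$ we have $z=0$. So for
$N<\infty$ and every $h$, Assumption~\ref{ass:CD} gives
\begin{equation}\label{eq:index}
\Lambda(h)\le\int_{-a/2}^{a/2}\big((N-1)h'^2-Kh^2\big)\,ds .
\end{equation}
For $h=h_a$ the integrand is $(N-1)(hh')'$, and the integral is
$2(N-1)h_a'(a/2)=\Psi(a)$.
\end{proof}

\begin{Lem}\label{lem:max}
Let $x=(x_1,x_2,a)\in C$ with $a<\bar R$. Let $u_1,u_2,u_3$ be of class
$C^2$ near $x_1,x_2,a$ respectively; if $a=0$, no regularity of $u_3$
is needed. If the restriction of $y\mapsto\sum_iu_i(y_i)$ to $C$ has a
local maximum at $x$, then
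\[
\cL u_1(x_1)+\cL u_2(x_2)+\cL_3u_3(a)\le0 .
\]
\end{Lem}

\begin{proof}
If $a=0$, then $x_1=x_2$ and $u_1+u_2$ has a local maximum at this
point. If $d(x_1,x_2)<a$, then each $u_i$ has a local maximum at the
corresponding coordinate of $x$. The claim follows in both cases.

Now let $d(x_1,x_2)=a>0$. Increasing $a$ keeps the point in $C$, so
\begin{equation}\label{eq:sign}
u_3'(a)\le0 .
\end{equation}
Let $\gm:[-a/2,a/2]\to M$ be any unit-speed minimal geodesic from $x_1$
to $x_2$. For a smooth vector field $V$ along $\gm$, put
$V_\pm:=V(\pm a/2)$, and let $\ell_V(\ep)$ be the length of the curve
$s\mapsto\exp_{\gm(s)}(\ep V(s))$. For small $|\ep|$ the function
$\ell_V$ is smooth, and
\[
\big(\exp_{x_1}(\ep V_-),\ \exp_{x_2}(\ep V_+),\ \ell_V(\ep)\big)\in C,
\]
because length bounds distance. Differentiating $\sum_iu_i$ along this
curve at $\ep=0$ gives
\begin{gather}
\langle\nabla u_1,V_-\rangle+\langle\nabla u_2,V_+\rangle
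+u_3'(a)\,\ell_V'(0)=0,\label{eq:first}\\
\Hess u_1(V_-,V_-)+\Hess u_2(V_+,V_+)
+u_3''(a)\,\ell_V'(0)^2+u_3'(a)\,\ell_V''(0)\le0.\label{eq:second}
\end{gather}
By the first variation formula,
$\ell_V'(0)=[\langle V,\dot\gm\rangle]_{-a/2}^{a/2}$.
Let $e_1,\dots,e_{m-1},\dot\gm$ be a parallel orthonormal frame along
$\gm$. We make the following choices of $V$.
\begin{itemize}
\item In \eqref{eq:first}, take any $V$ with $V_-=Z(x_1)$ and
$V_+=Z(x_2)$.
\item In \eqref{eq:second}, take $V(s)=(2s/a)\dot\gm(s)$. Then
$\ell_V(\ep)=a+2\ep$.
\item In \eqref{eq:second}, take $V=h_ae_j$ for $j=1,\dots,m-1$. Then
$\ell_V'(0)=0$. By the second variation formula, the sum over $j$ of
$\ell_V''(0)$ is the integral in the definition of $\Lambda(h_a)$.
\end{itemize}
At each endpoint, the $m$ fields used in \eqref{eq:second} form an
orthonormal basis. Adding the $m+1$ relations therefore gives
\[
\cL u_1(x_1)+\cL u_2(x_2)+4u_3''(a)+\Lambda(h_a)\,u_3'(a)\le0 .
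\]
Finally, $\Lambda(h_a)u_3'(a)\ge\Psi(a)u_3'(a)$ by
Lemma~\ref{lem:index} and \eqref{eq:sign}.
\end{proof}

\begin{Rem}\label{rem:Myers}
Myers' argument shows that $\diam M\le\bar R$. Indeed, let $N<\infty$,
let $\gm$ be minimal of length $a>0$, and take $h(s)=\cos(\pi s/a)$.
The variations by $he_j$ fix the endpoints, so $\Lambda(h)\ge0$. Then
\eqref{eq:index} gives $Ka^2\le(N-1)\pi^2$.
\end{Rem}

\begin{proof}[Proof of Proposition~\ref{prop:max}]
We may add a constant to each $f_i$ and multiply all three by the same
positive number. So assume $2\le f_i\le3$. Then
$S:=\sup_{x\in C}\sum_if_i(x_i)\ge6$.

Let $D_1=D_2\subset M$ be as in (B), and let $D_3:=[0,b)$ with
$0<b<\bar R$. Each $D_i$ is open in $E_i$. Let $\sigma_i$ be the exit
time of $X_i$ from $D_i$, and let $\chi_i:E_i\to[0,1]$ be continuous
with compact support in $D_i$. Put
\[
u_i(t,y):=\E_y\big[(\chi_if_i)(X_i(t\wedge\sigma_i))\big],
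\qquad y\in\bar D_i .
\]
Then $0\le u_i\le3$, $u_i(0,\cdot)\le f_i$, and $u_i(t,y)=0$ for
$y\in\bar D_i\setminus D_i$. By (B), $u_i$ is continuous and
$\partial_tu_i=\cL_iu_i$ on $(0,\infty)\times D_i$. For $i=3$ the
equation also holds at $y=0$, because $u_3(t,0)$ is constant.

Fix $\ep>0$. The function
\[
U(t,x):=\sum_iu_i(t,x_i)-\ep t
\]
attains its maximum on the compact set
$[0,T]\times(C\cap\prod_i\bar D_i)$, say at $(t,x)$. Suppose that
$U(t,x)>S$. Then $t>0$. Moreover $x_i\in D_i$ for every $i$, since
otherwise one summand vanishes and $U(t,x)\le6\le S$. Hence
Lemma~\ref{lem:max} applies, and
\[
0\le\partial_tU(t,x)=\sum_i\cL_iu_i(t,x_i)-\ep\le-\ep,
\]
a contradiction. Letting $\ep\downarrow0$, we obtain
$\sum_iu_i(T,x_i)\le S$ on $C\cap\prod_i\bar D_i$.

Now enlarge $D_i$ and $\chi_i$ so that every compact subset of $M$,
respectively of $[0,\bar R)$, eventually lies in $\{\chi_i=1\}$. Let
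$x\in C$ with $x_3<\bar R$. By (A), the range on $[0,T]$ of $X_i$
started at $x_i$ is almost surely such a compact set. Bounded
convergence gives $u_i(T,x_i)\to P^{(i)}_Tf_i(x_i)$, and so
$\sum_iP^{(i)}_Tf_i(x_i)\le S$. The points with $x_3<\bar R$ are dense
in $C$: decrease $x_3$ and move $x_2$ towards $x_1$ along a minimal
geodesic. Since each $P^{(i)}_Tf_i$ is continuous, the inequality holds
on all of $C$.
\end{proof}

We next turn this estimate into a coupling.

\begin{Prop}\label{prop:couple}
Let $\lambda\in\cP(C)$ have marginals $\lambda_1,\lambda_2,\lambda_3$.
The processes $X_i$ with initial laws $\lambda_i$ can be realized on
one probability space so that, almost surely,
\[
d(X_1(s),X_2(s))\le X_3(s)\qquad\text{for all }s\ge0 .
\]
\end{Prop}

Let $J:=\mathbb Q\cap[0,\infty)$ and $W_i:=E_i^J$. These spaces are
Polish, and $C^J$ is a closed subset of $W_1\times W_2\times W_3$. By a
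\emph{cylinder function} on $W_i$ we mean a bounded continuous function
of finitely many coordinates. Cylinder functions generate the weak
topology of $\cP(W_i)$, since they uniformly approximate every bounded
function that is uniformly continuous for a product metric.

\begin{Lem}\label{lem:HB}
Let $Q_i\in\cP(W_i)$, and suppose that
\begin{equation}\label{eq:dual}
\sum_i\int F_i\,dQ_i\le\sup_{w\in C^J}\sum_iF_i(w_i)
\end{equation}
for all cylinder functions $F_i$. Then some $Q\in\cP(C^J)$ has the
marginals $Q_1,Q_2,Q_3$.
\end{Lem}

\begin{proof}
Let $\mathcal K\subset\prod_i\cP(W_i)$ be the set of triples of
marginals of elements of $\cP(C^J)$. It is convex. It is also closed,
because a sequence in $\cP(C^J)$ with convergent marginals is tight,
and its limit points are carried by the closed set $C^J$.

Suppose that $(Q_1,Q_2,Q_3)\notin\mathcal K$. Apply the Hahn--Banach
theorem in the space of triples of finite signed measures, with the
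topology generated by cylinder functions. It gives cylinder functions
$F_i$ with
\[
\sum_i\int F_i\,dQ_i>\sup_{\nu\in\mathcal K}\sum_i\int F_i\,d\nu_i .
\]
This contradicts \eqref{eq:dual}, since
$(\delta_{w_1},\delta_{w_2},\delta_{w_3})\in\mathcal K$ for every
$w\in C^J$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:couple}]
Let $Q_i$ be the law of $(X_i(s))_{s\in J}$ with initial law
$\lambda_i$. We verify \eqref{eq:dual} for functions $F_i$ of the
coordinates at times $0=t_0<\dots<t_n$, by induction on $n$. The
right-hand side of \eqref{eq:dual} is then a supremum over $C^{n+1}$.

For $n=0$ the left-hand side equals
$\int_C\sum_iF_i(x_i)\,\lambda(dx)$, so \eqref{eq:dual} holds. For
$n\ge1$, put
\[
G_i(y_0,\dots,y_{n-1}):=
P^{(i)}_{t_n-t_{n-1}}\big[F_i(y_0,\dots,y_{n-1},\cdot\,)\big](y_{n-1}).
\]
This function is bounded and continuous, since the transition kernel is
weakly continuous by (A). The Markov property gives
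$\int F_i\,dQ_i=\int G_i\,dQ_i$. Proposition~\ref{prop:max}, applied
with the coordinates at $t_0,\dots,t_{n-1}$ fixed in $C^n$, gives
\[
\sup_{C^n}\sum_iG_i\le\sup_{C^{n+1}}\sum_iF_i .
\]
Thus \eqref{eq:dual} for the $G_i$ implies \eqref{eq:dual} for the
$F_i$.

Let $Q$ be given by Lemma~\ref{lem:HB}. Under $Q$ the component $w_i$
has law $Q_i$. It therefore extends almost surely to a continuous path
on $[0,\infty)$, and the extension has the law of $X_i$. The three
paths lie in $C$ at rational times, and hence at all times, because $C$
is closed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Apply Proposition~\ref{prop:couple} to the Dirac mass at
$(x_1,x_2,d(x_1,x_2))$. By Remark~\ref{rem:cost}, for all $s,t\ge0$,
\[
\E\big[\ph_t(d(X_1(s),X_2(s)))\big]
\le\E\big[\ph_t(X_3(s))\big]=\ph_{t+s}(d(x_1,x_2)).\qedhere
\]
\end{proof}

\section{Monotonicity of transportation costs}\label{sec:mono}

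Proposition~\ref{prop:couple} allows any initial law on $C$, and
Remark~\ref{rem:cost} includes $\ph_0$. So the second theorem follows
in the same way, including the case $s_2=t$.

\begin{proof}[Proof of Theorem~\ref{th:main2}]
Let $\pi\in\Pi(\mu^{(1)}_{s_1},\mu^{(2)}_{s_1})$ and $s:=s_2-s_1$.
Apply Proposition~\ref{prop:couple} to the image of $\pi$ under
$(x_1,x_2)\mapsto(x_1,x_2,d(x_1,x_2))$. The law of $(X_1(s),X_2(s))$
belongs to $\Pi(\mu^{(1)}_{s_2},\mu^{(2)}_{s_2})$. By
Remark~\ref{rem:cost},
\begin{align*}
\cT_{\ph_{t-s_2}(d)}(\mu^{(1)}_{s_2},\mu^{(2)}_{s_2})
&\le\E\big[\ph_{t-s_2}(d(X_1(s),X_2(s)))\big]\\
&\le\E\big[\ph_{t-s_2}(X_3(s))\big]
=\int_{M\times M}\ph_{t-s_1}(d)\,d\pi .
\end{align*}
It remains to take the infimum over $\pi$.
\end{proof}

When $K=0$ we have $\Psi=0$, and the reflection principle gives
$\ph_t(a)=\P[\,|2\sqrt2\,\beta(t)|<a\,]
=\operatorname{erf}(a/(4\sqrt t))$ for $t>0$. Taking $Z=0$ yields
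Theorem~\ref{th:flat}. The cost displayed in \cite[Theorem~1.1]{KS} is
twice this function for $t>0$ and equals $\ph_0$ for $t=0$, so that
version follows as well.

\end{document}
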